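\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\Tc}{{\bar T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pf}{Pf}

\title{Debordering Bounded-Rank Determinants via Stand-in Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question in algebraic complexity is whether a limit of easy polynomials must itself be easy. We study it for symbolic determinants $\det(A_0+x_1A_1+\dots+x_nA_n)$ in which $A_1,\dots,A_n$ have rank at most $k$. Chatterjee, Ghosh, Gurjar and Raj proved that this class is closed under limits when $k=1$. Their result leaves open the complexity of the limits for every $k\ge2$.

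We prove that, for every fixed $k$, all these limits have arithmetic circuits of polynomial size. The size is $O(n^{12})$ for $k=2$, and it is quasi-polynomial for polylogarithmic $k$. The same conclusion holds for bounded-rank Pfaffians and for sums of a bounded number of determinants. The proof does not analyze the approximating matrices. It uses one property that survives the limit: as seen from a few variables, all the remaining variables can be replaced by a bounded number of stand-ins. We show that every polynomial of bounded individual degree with this property can be rebuilt, one degree at a time, by a small circuit.
\end{abstract}

\section{Introduction}
The \emph{border} of a class of polynomials consists of the coefficientwise limits of its members. Lower bounds proved by algebraic methods usually apply to the whole border, and geometric complexity theory is formulated in terms of it~\cite{MS01}. The \emph{debordering} problem asks for a bound on the exact complexity of the polynomials in the border~\cite{DL25}. For determinants of polynomial size, which define the class $\VBP$, it is a major open question whether the border lies in $\VP$, the class of polynomial families with polynomial degree and polynomial-size circuits.

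A natural way to grade this question is by the rank with which each variable enters the matrix. Let
\[
\Det_k(n)=\Bigl\{\det\Bigl(A_0+\sum_{i=1}^n x_iA_i\Bigr):\ \rank A_i\le k\ \text{ for } i=1,\dots,n\Bigr\},
\]
where the complex square matrices $A_0,\dots,A_n$ may have any size. Write $\overline{\Det}_k(n)$ for its border. Families with polynomially bounded $k$ give exactly $\VBP$, and families with fixed $k$ give the class denoted $\VBP_{[k]}$ in~\cite[Section 4.5]{DL25}.

\paragraph{Applications.} Rank one captures the principal minors of a matrix and the generating polynomials of linear matroid intersection. Rank two contains the squares of the Pfaffians that encode perfect matchings and linear matroid parity~\cite{Lov79}. Rank $k$ contains every branching program in which each variable labels at most $k$ edges. Limits arise as soon as weights are introduced. If $\omega\in\mathbb{R}^n$ and $\mu$ is the least $\omega$-weight of a monomial of $f$, then $\varepsilon^{-\mu}f(\varepsilon^{\omega_1}x_1,\dots,\varepsilon^{\omega_n}x_n)$ converges, as $\varepsilon\to0$, to the sum of the terms of weight $\mu$.

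The standard way to remove a limit is to interpolate in $\varepsilon$. Its cost grows with the order of the approximation, for which the general bound is exponential~\cite{LL89,Bur04}. Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR23} avoided this for $k=1$. Using valuated matroid intersection, they rescale the approximating matrices so that the limit can be taken entry by entry, and conclude that $\overline{\Det}_1(n)=\Det_1(n)$. At rank two a new kind of cancellation appears. A generic skew-symmetric matrix $A(x)$ of odd order has rank-two coefficients and determinant zero, and $\varepsilon^{-1}\det(A(x)+\varepsilon Y)$ has a nonzero limit for generic $Y$. This is the source of the boundary polynomials of Landsberg, Manivel and Ressayre~\cite{LMR13}. For $k\ge2$ we know of no earlier polynomial bound on the circuit size of $\overline{\Det}_k(n)$, and of no proof that it lies even in $\VNP$.

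\subsection{Our Results and Contributions}
We work over $\C$. Circuits use additions, multiplications and arbitrary constants, and their size is the number of gates. Our first result places the border of $\VBP_{[k]}$ in $\VP$ for every fixed $k$.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $s$ be the least positive integer with $2^s>k^2s^2+1$. Every $f\in\overline{\Det}_k(n)$ has an arithmetic circuit of size
\[
O\bigl(n^{s+3}(k+1)^{k^2s^2+2s+4}\bigr)\ \le\ n^{O(\log 2k)}\cdot 2^{O(k^2\log^3 2k)}.
\]
\end{theorem}

For $k=2$ we have $s=9$, so the size is $O(n^{12})$. For polylogarithmic $k$ the size is quasi-polynomial. The theorem produces circuits and not determinants. It does not decide whether $\Det_k(n)$ is itself closed for $k\ge2$, and it gives nothing for unrestricted $k$.

\textbf{Result for general polynomials.} Theorem~\ref{thm:main} follows from a criterion that does not mention matrices. For $T\subseteq[n]$, put $\Tc=[n]\setminus T$ and view $f$ as a polynomial in $x_T$ with coefficients in the field $\C(x_\Tc)$. Define
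\[
\dim_T(f)=\dim_{\C(x_\Tc)}\operatorname{span}\{\partial_jf: j\in\Tc\}.
\]
This is the rank of the Jacobian matrix of the coefficients of $f$. Equivalently, it is the number of parameters on which the restriction of $f$ to $x_T$ depends when $x_\Tc$ varies.

\begin{theorem}\label{thm:criterion}
Let $f\in\C[x_1,\dots,x_n]$ have degree at most $k\ge1$ in each variable. Let $s\ge1$ and $r<2^s$, and suppose that $\dim_T(f)\le r$ for every set $T$ of size $s$. Then $f$ has an arithmetic circuit of size $O\bigl(n^{s+3}(k+1)^{r+2s+3}\bigr)$.
\end{theorem}

A multilinear polynomial has $2^s$ coefficients in any $s$ variables. So for multilinear $f$ and fixed $s$, one algebraic relation among the coefficients of each $s$-set already forces a polynomial-size circuit. The criterion also applies to the following models, as we show in Appendix~\ref{sec:appendix}.

\begin{theorem}\label{thm:extensions}
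Fix $k$ and $q$. Consider sums of $q$ polynomials, each of which is
\begin{enumerate}
\item a member of $\Det_k(n)$, or
\item a Pfaffian $\Pf(A_0+\sum_i x_iA_i)$ of skew-symmetric matrices with $\rank A_i\le 2k$ for $i\ge1$, or
\item computed by a branching program in which each variable occurs on at most $k$ edges.
\end{enumerate}
Every limit of such sums has an arithmetic circuit of size polynomial in $n$.
\end{theorem}

\textbf{Technical Overview.} The first step is a parameter count. A set of $s$ variables touches only a $ks\times ks$ part of the matrix, and the other variables act on that part through a Schur complement. The resulting bound on $\dim_T$ says that certain minors vanish, so it passes to the limit.

\begin{lemma}[Determinant to Dimension]\label{lem:dimension}
Every $f\in\overline{\Det}_k(n)$ has degree at most $k$ in each variable and satisfies $\dim_T(f)\le k^2|T|^2+1$ for all $T\subseteq[n]$.
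\end{lemma}

After this step the matrices play no further role. We next show that the few parameters seen by $T$ can be measured without differentiating in all the variables of $T$ at once. For $\alpha\in\N^n$, write $\partial^\alpha=\prod_i\partial_i^{\alpha_i}$ and $\supp\alpha=\{i:\alpha_i>0\}$.

\begin{definition}[Probe system]
A \emph{probe system} for $T$ consists of a set $U\subseteq\Tc$ and a set $\Gamma\subseteq\N^n$ such that $|U|=|\Gamma|=\dim_T(f)$, every $\gamma\in\Gamma$ has $\supp\gamma\subsetneq T$, and the matrix
\[
J(x)=\bigl(\partial^\gamma\partial_jf\bigr)_{\gamma\in\Gamma,\,j\in U}
\]
has nonzero determinant. The empty matrix has determinant $1$.
\end{definition}

\begin{lemma}[Dimension to Probes]\label{lem:probes}
If $\dim_T(f)<2^{|T|}$, then $T$ has a probe system.
\end{lemma}

The variables in $U$ are the stand-ins. Near a point where $J$ is invertible, they can im, itate all of $x_\Tc$.

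\begin{lemma}[Probes to Stand-ins]\label{lem:standins}
Let $(U,\Gamma)$ be a probe system for $T$ with $J(0)$ invertible. Let $h(x_T,x_U)$ be obtained from $f$ by setting all variables outside $T\cup U$ to zero. Then there is a vector $w=(w_j)_{j\in U}$ of power series in $x_\Tc$, without constant terms, such that $f=h(x_T,w)$.
\end{lemma}

The polynomial $h$ has few variables, so we can afford to write out all its monomials. It remains to compute the series $w$, and we do this for all sets $T$ of size $s$ together. Suppose that all of them are known below degree $t$. Then every derivative of $f$ involving at most $s$ variables is known in degree $t-1$. By Euler's identity, every derivative involving at most $s-1$ variables is known in degree $t$. These include the probes, and the probes determine the degree-$t$ part of each $w$ through the constant matrix $J(0)$. The strict inclusion $\supp\gamma\subsetneq T$ is what closes this recursion.

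\subsection{Related Work}
\textbf{Debordering.} Nisan's rank characterization~\cite{Nis91} implies that read-once oblivious branching programs of a given width form a closed set. The border of depth-three circuits with bounded top fan-in lies in $\VBP$~\cite{DDS21}. In the other direction, limits give width-two branching programs the power of formulas~\cite{BIZ18}. Dey and Guo~\cite{DG25} remove approximations from reductions to polynomials in determinantal and Pfaffian ideals. The closest result to ours is the rank-one theorem of~\cite{CGGR23}, which extends the closedness of the image of the principal minor map~\cite{LS09}. The survey~\cite{DL25} covers this area.

\textbf{Lower Bounds from Restrictions.} The quantity $\dim_T(f)$ is the transcendence degree that Kalorkoti~\cite{Kal85} used to prove formula lower bounds. Hrube\v{s} and Joglekar~\cite{HJ25} prove lower bounds for read-$k$ determinants by shrinking the matrix once most variables are fixed. The count in Lemma~\ref{lem:dimension} is of the same kind. In those works, a large dimension certifies hardness. Theorem~\ref{thm:criterion} is a partial converse.

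\textbf{Reconstruction from Derivatives.} Recovering a polynomial degree by degree from a relation among its derivatives is a technique of Kopparty~\cite{Kop15} and of Guo, Kumar, Saptharishi and Solomon~\cite{GKSS22}. The latter also use Euler's identity to gain one degree per step. We apply this idea to a coupled system indexed by small sets of variables. Lemma~\ref{lem:probes} is a form of the classical theorem on generalized Wronskians~\cite{Roth55,BD10}, and the computation with homogeneous parts is due to Strassen~\cite{Str73}.

\section{Circuit for Multilinear Polynomials}\label{sec:multilinear}
We begin with Theorem~\ref{thm:criterion} for multilinear $f$. Multilinearity enters only through Lemma~\ref{lem:probes}, which has a short direct proof in this case. We therefore keep the degree bound $k$ in the rest of the section, so that the construction applies unchanged in Section~\ref{sec:general}.

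\begin{proof}[Proof of Lemma~\ref{lem:probes} for multilinear $f$]
Let $\F=\C(x_\Tc)$. Choose $U\subseteq\Tc$ so that the polynomials $g_j=\partial_jf\in\F[x_T]$, $j\in U$, form a basis of the span that defines $\dim_T(f)$. Consider the matrix $(\partial^\gamma g_j)$, with one row for each $\gamma\in\{0,1\}^T$ other than the all-ones vector. It suffices to show that it has rank $|U|$ over $\F(x_T)$.

Suppose not. Then there are $c_j\in\F(x_T)$, not all zero, with $\sum_jc_j\,\partial^\gamma g_j=0$ for all these $\gamma$. Take new variables $y=(y_i)_{i\in T}$ and put $g(y)=\sum_jc_jg_j(y)$. This polynomial is nonzero, since linear independence is preserved by extending the field. Only the top term of its Taylor expansion at $y=x_T$ can survive. Hence $g(y)=c\prod_{i\in T}(y_i-x_i)$ with $c\ne0$.

Since $|U|<2^{|T|}$, some nonzero $\F$-linear functional $\ell$ on the multilinear polynomials in $y$ vanishes on every $g_j(y)$. Extend $\ell$ linearly over $\F(x_T)$. Then
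\[
0=\ell(g)=c\sum_{S\subseteq T}\ell\Bigl(\prod_{i\in S}y_i\Bigr)\prod_{i\in T\setminus S}(-x_i).
\]
The monomials in $x_T$ are linearly independent over $\F$. So $\ell$ vanishes on every monomial, a contradiction.
\end{proof}

\subsection{Algorithm}\label{sec:algorithm}
If $n<s$, then $f$ has at most $(k+1)^s$ monomials and Theorem~\ref{thm:criterion} is immediate. Assume $n\ge s$, and let $\mathcal T$ be the family of all $s$-element subsets of $[n]$.

For each $T\in\mathcal T$, fix a probe system $(U_T,\Gamma_T)$ with matrix $J_T(x)$. The finitely many polynomials $\det J_T(x)$ are nonzero, so there is a point $a\in\C^n$ at which none of them vanishes. Replace $f(x)$ by $f(x+a)$. This preserves the individual degrees and the numbers $\dim_T(f)$, and it can be undone with $n$ gates. We may thus assume that every $J_T(0)$ is invertible.

Let $h_T$ and $w_T$ be given by Lemma~\ref{lem:standins}. The series $w_T$ does not involve $x_T$. Differentiating the identity $f=h_T(x_T,w_T)$ therefore gives
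\begin{equation}\label{eq:derivatives}
\partial^\alpha f=(\partial^\alpha h_T)(x_T,w_T)\qquad\text{whenever }\supp\alpha\subseteq T.
\end{equation}

We write $[g]_t$ for the homogeneous part of degree $t$ of a power series $g$, and $e_i$ for the $i$th unit vector. For a probe $\gamma\in\Gamma_T$ and an index $i\in[n]$, the set $\supp(\gamma+e_i)$ has at most $s$ elements. Fix a set $T(\gamma,i)\in\mathcal T$ that contains it. Finally, fix any $T_0\in\mathcal T$ and put $d=kn\ge\deg f$.

Algorithm~\ref{alg:circuit} describes the circuit. The coefficients of the polynomials $h_T$ and the entries of the matrices $J_T(0)^{-1}$ are constants of the circuit. The quantity $E_{T,\alpha}$ is understood to be zero if some entry of $\alpha$ exceeds $k$.

\begin{algorithm}[H]
\caption{Computing $f$ from its small restrictions}\label{alg:circuit}
\begin{algorithmic}[1]
\State $W_T\gets0\in\C^{U_T}$ for every $T\in\mathcal T$
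\For{$t=1,\dots,d$}
  \State $E_{T,\alpha}\gets(\partial^\alpha h_T)(x_T,W_T)$ for every $T\in\mathcal T$ and $\alpha\in\{0,\dots,k\}^T$ \label{line:evaluate}
  \State $p_{T,\gamma}\gets\frac1t\sum_{i=1}^n x_i\,\bigl[E_{T(\gamma,i),\,\gamma+e_i}\bigr]_{t-1}$ for every $T\in\mathcal T$ and $\gamma\in\Gamma_T$ \label{line:euler}
  \State $W_T\gets W_T+J_T(0)^{-1}\bigl(p_{T,\gamma}-[E_{T,\gamma}]_t\bigr)_{\gamma\in\Gamma_T}$ for every $T\in\mathcal T$ \label{line:update}
\EndFor
\State \Return $\sum_{t=0}^d\bigl[h_{T_0}(x_{T_0},W_{T_0})\bigr]_t$
\end{algorithmic}
\end{algorithm}

\subsection{Stand-ins and Correctness}
We first construct the series $w_T$. The argument is the constant rank theorem, in coordinates supplied by the probes.

\begin{proof}[Proof of Lemma~\ref{lem:standins}]
If $U$ is empty, then $f$ does not depend on $x_\Tc$, and $f=h$. Otherwise, let $\rho(b)=f(x_T,b)$ for $b\in\C^{\Tc}$. This is a polynomial map into a finite-dimensional space of polynomials in $x_T$. Its Jacobian matrix has rank $|U|=\dim_T(f)$ over $\C(x_\Tc)$, and hence rank at most $|U|$ at every point.

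Define the linear map $L(g)=\bigl((\partial^\gamma g)(0)\bigr)_{\gamma\in\Gamma}$. Put $R=\Tc\setminus U$ and
\[
\phi(b)=L(\rho(b))-L(\rho(0)),\qquad \Psi(b)=(\phi(b),b_R).
\]
The Jacobian of $\phi$ with respect to $b_U$ at the origin is $J(0)$. Thus $\Psi(0)=0$ and the Jacobian of $\Psi$ at $0$ is invertible. By the inverse function theorem, $\Psi$ has a holomorphic local inverse on a polydisc around $0$. Denote the coordinates on this polydisc by $(p,z)\in\C^\Gamma\times\C^R$, and let $\sigma=\rho\circ\Psi^{-1}$.

By construction $L(\sigma(p,z))=p+L(\rho(0))$. Hence $L$ maps the vectors $\partial\sigma/\partial p_\gamma$ to the standard basis of $\C^\Gamma$, and it maps every $\partial\sigma/\partial z_j$ to zero. The Jacobian of $\sigma$ has rank at most $|U|=|\Gamma|$. So at each point the vectors $\partial\sigma/\partial p_\gamma$ span its column space, and $L$ is injective on that space. It follows that $\partial\sigma/\partial z_j=0$ for all $j\in R$. Therefore $\sigma(p,z)=\sigma(p,0)$ on the polydisc.

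For $b$ near $0$, let $w(b)$ consist of the $U$-coordinates of $\Psi^{-1}(\phi(b),0)$. The $R$-coordinates of that point are zero, so
\[
h(x_T,w(b))=\sigma(\phi(b),0)=\sigma(\phi(b),b_R)=\rho(b).
\]
The map $w$ is holomorphic and $w(0)=0$. Its Taylor series has the required properties.
\end{proof}

\begin{lemma}\label{lem:correct}
After round $t$ of Algorithm~\ref{alg:circuit}, we have $W_T=\sum_{\tau\le t}[w_T]_\tau$ for every $T\in\mathcal T$. Consequently, the algorithm returns $f$.
\end{lemma}

\begin{proof}
We use induction on $t$. The statement holds for $t=0$, because $w_T$ has no constant term. Let $t\ge1$, and let $\mathfrak m$ be the ideal $(x_1,\dots,x_n)$ of $\C[[x_1,\dots,x_n]]$. At the start of round $t$ we have $W_T\equiv w_T\pmod{\mathfrak m^t}$ for every $T$. By~\eqref{eq:derivatives}, line~\ref{line:evaluate} gives
\[
[E_{T,\alpha}]_{t-1}=[\partial^\alpha f]_{t-1}\qquad\text{whenever }\supp\alpha\subseteq T.
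\]
This also holds when an entry of $\alpha$ exceeds $k$, since both sides are then zero. Every polynomial $g$ satisfies Euler's identity $t[g]_t=\sum_ix_i[\partial_ig]_{t-1}$. Applying it to $g=\partial^\gamma f$ shows that line~\ref{line:euler} computes
\begin{equation}\label{eq:probe}
p_{T,\gamma}=[\partial^\gamma f]_t .
\end{equation}

Now fix $T$, and let $H=(\partial^\gamma h_T)_{\gamma\in\Gamma_T}$. The Jacobian of $H$ with respect to $x_{U_T}$ at the origin is $J_T(0)$. The difference $w_T-W_T$ has entries in $\mathfrak m^t$, and its part of degree $t$ is $[w_T]_t$. Since $W_T$ has entries in $\mathfrak m$ and $2t\ge t+1$, Taylor's formula gives
\[
H(x_T,w_T)\equiv H(x_T,W_T)+J_T(0)\,[w_T]_t\pmod{\mathfrak m^{t+1}}.
\]
Take the parts of degree $t$. By~\eqref{eq:derivatives} and~\eqref{eq:probe}, the left side becomes $(p_{T,\gamma})_\gamma$. The first term on the right becomes $([E_{T,\gamma}]_t)_\gamma$. So line~\ref{line:update} adds exactly $[w_T]_t$ to $W_T$, which completes the induction.

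After round $d$ we have $h_{T_0}(x_{T_0},W_{T_0})\equiv f\pmod{\mathfrak m^{d+1}}$. As $\deg f\le d$, the output is $f$.
\end{proof}

\begin{lemma}\label{lem:size}
Algorithm~\ref{alg:circuit} can be implemented by a circuit of size $O\bigl(n^{s+3}(k+1)^{r+2s+3}\bigr)$.
\end{lemma}

\begin{proof}
Represent every intermediate polynomial by $d+1$ gates, one for each of its homogeneous parts of degree at most $d$. Parts of higher degree are never used. In this representation a product costs $O(d^2)$ gates, a sum or scalar multiple costs $O(d)$ gates, and extracting a homogeneous part is free.

Fix a round and a set $T$. The polynomial $h_T$ has at most $s+r$ variables and degree at most $k$ in each of them. There are at most $M=(k+1)^{s+r}$ monomials of this kind. We evaluate all of them at $(x_T,W_T)$, using one product per monomial. Each of the $(k+1)^s$ polynomials $E_{T,\alpha}$ is a linear combination of the results. So line~\ref{line:evaluate} costs $O\bigl((k+1)^sMd^2\bigr)$ gates for this $T$.

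Lines~\ref{line:euler} and~\ref{line:update} each produce polynomials that are homogeneous of degree $t$. They cost $O(rn+r^2)$ gates for this $T$, which is dominated by the previous bound. There are at most $n^s$ sets and $d=kn$ rounds, and the output costs no more than one further round. The total is $O\bigl(n^s(k+1)^{2s+r}d^3\bigr)$, as claimed.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:size} prove Theorem~\ref{thm:criterion} for every $f$ such that each $T\in\mathcal T$ has a probe system. In particular, they prove it for multilinear $f$.

\section{Probes for General Degrees and Determinants}\label{sec:general}
When $f$ is not multilinear, many derivatives have support exactly $T$, and the probes must avoid all of them. We achieve this by choosing the probes greedily in a monomial order. The chosen multi-indices then form a downward closed set, which is too small to contain a multi-index of full support.

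\begin{proof}[Proof of Lemma~\ref{lem:probes}]
Let $\F=\C(x_\Tc)$, and choose $U\subseteq\Tc$ so that the polynomials $g_j=\partial_jf\in\F[x_T]$, $j\in U$, form a basis of the span that defines $\dim_T(f)$. For $\alpha\in\N^T$, let
\[
v_\alpha=(\partial^\alpha g_j)_{j\in U}\in\F(x_T)^U .
\]
All spans below are taken over $\F(x_T)$.

The vectors $v_\alpha$ span $\F(x_T)^U$. Indeed, Taylor's formula reads
\[
(g_j(y))_{j\in U}=\sum_\alpha v_\alpha\,\frac{(y-x_T)^\alpha}{\alpha!}.
\]
So the coefficient vector of every monomial $y^\beta$ on the left lies in the span of the $v_\alpha$. These coefficient vectors span $\F^U$, because the $g_j$ are linearly independent over $\F$.

Let $\prec$ be the graded lexicographic order on $\N^T$. Call $\alpha$ \emph{new} if $v_\alpha$ is not in the span of $\{v_\beta:\beta\prec\alpha\}$, and let $\Gamma$ be the set of new multi-indices. The vectors $v_\gamma$ with $\gamma\in\Gamma$ form a basis of the span of all the $v_\alpha$. Hence $|\Gamma|=|U|$, and the matrix $(\partial^\gamma\partial_jf)_{\gamma\in\Gamma,\,j\in U}$ is nonsingular.

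\begin{claim}\label{claim:closed}
If $\alpha$ is not new and $i\in T$, then $\alpha+e_i$ is not new.
\end{claim}

To see this, write $v_\alpha=\sum_{\beta\prec\alpha}c_\beta v_\beta$ with $c_\beta\in\F(x_T)$. Differentiating in $x_i$ gives
\[
v_{\alpha+e_i}=\sum_{\beta\prec\alpha}\bigl((\partial_ic_\beta)\,v_\beta+c_\beta\,v_{\beta+e_i}\bigr).
\]
Both $\beta$ and $\beta+e_i$ precede $\alpha+e_i$, which proves the claim.

By Claim~\ref{claim:closed}, the set $\Gamma$ is closed downward in the coordinatewise order. If some $\gamma\in\Gamma$ had support $T$, then $\Gamma$ would contain all of $\{0,1\}^T$. This is impossible, since $|\Gamma|=\dim_T(f)<2^{|T|}$. Thus $(U,\Gamma)$ is a probe system.
\end{proof}

Together with Section~\ref{sec:multilinear}, this proves Theorem~\ref{thm:criterion}. It remains to verify its hypothesis for limits of determinants.

\begin{proof}[Proof of Lemma~\ref{lem:dimension}]
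First let $f=\det(A_0+\sum_ix_iA_i)$ be a nonzero member of $\Det_k(n)$. Fix $T$ and put $m=k|T|$. Choose $a\in\C^T$ such that $f(a,x_\Tc)$ is not the zero polynomial, and let
\[
B=A_0+\sum_{i\in T}a_iA_i+\sum_{j\in\Tc}x_jA_j .
\]
This matrix is invertible over $\F=\C(x_\Tc)$. Each $A_i$ with $i\in T$ is a sum of $k$ matrices of rank at most one. Therefore $\sum_{i\in T}(x_i-a_i)A_i=PDQ$, where $P$ and $Q$ are constant and $D$ is the $m\times m$ diagonal matrix that contains each $x_i-a_i$ exactly $k$ times. Sylvester's determinant identity gives
\begin{equation}\label{eq:schur}
f=\delta\cdot\det(I_m+DG),\qquad\text{where }\ \delta=\det B\in\F,\quad G=QB^{-1}P\in\F^{m\times m}.
\end{equation}
In particular, $f$ has degree at most $k$ in each variable of $T$. Since $T$ is arbitrary, this holds for every variable.

The right side of~\eqref{eq:schur} depends on $x_\Tc$ only through $\delta$ and the $m^2$ entries of $G$. By the chain rule, each $\partial_jf$ with $j\in\Tc$ is an $\F$-linear combination of the partial derivatives of that expression with respect to these $m^2+1$ quantities. Those derivatives lie in $\F[x_T]$ and do not depend on $j$. Hence $\dim_T(f)\le m^2+1$. The same bound is trivial for $f=0$.

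Now consider the finite-dimensional space of polynomials with individual degrees at most $k$. Write a member of it as $f=\sum_\beta c_\beta(x_\Tc)\,x_T^\beta$. For any integer $r\ge0$, the inequality $\dim_T(f)\le r$ holds exactly when all minors of order $r+1$ of the matrix $(\partial_jc_\beta)$ vanish identically. The coefficients of these minors are polynomials in the coefficients of $f$. So the inequality defines a closed set. With $r=m^2+1$, this set contains $\Det_k(n)$ and hence its border.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dimension}, the hypothesis of Theorem~\ref{thm:criterion} holds with $r=k^2s^2+1<2^s$. This gives the first bound. The second follows because $s=O(\log2k)$.
\end{proof}

\begin{thebibliography}{CGGR23}

\bibitem[BD10]{BD10}
A.~Bostan and P.~Dumas.
Wronskians and linear independence.
\emph{American Mathematical Monthly}, 117, 2010.

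\bibitem[BIZ18]{BIZ18}
K.~Bringmann, C.~Ikenmeyer, and J.~Zuiddam.
On algebraic branching programs of small width.
\emph{Journal of the ACM}, 65, 2018.

\bibitem[B\"ur04]{Bur04}
P.~B\"urgisser.
The complexity of factors of multivariate polynomials.
\emph{Foundations of Computational Mathematics}, 4, 2004.

\bibitem[CGGR23]{CGGR23}
A.~Chatterjee, S.~Ghosh, R.~Gurjar, and R.~Raj.
Border complexity of symbolic determinant under rank one restriction.
In \emph{Computational Complexity Conference}, 2023.

\bibitem[DDS21]{DDS21}
P.~Dutta, P.~Dwivedi, and N.~Saxena.
Demystifying the border of depth-3 algebraic circuits.
In \emph{FOCS}, 2021.

\bibitem[DG25]{DG25}
A.~Dey and Z.~Guo.
Debordering closure results in determinantal and Pfaffian ideals.
arXiv:2511.16492, 2025.

\bibitem[DL25]{DL25}
P.~Dutta and V.~Lysikov.
Recent advances in debordering methods.
arXiv:2510.13049, 2025.

\bibitem[GKSS22]{GKSS22}
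Z.~Guo, M.~Kumar, R.~Saptharishi, and N.~Solomon.
Derandomization from algebraic hardness.
\emph{SIAM Journal on Computing}, 51, 2022.

\bibitem[HJ25]{HJ25}
P.~Hrube\v{s} and P.~S.~Joglekar.
On read-$k$ projections of the determinant.
In \emph{STACS}, 2025.

\bibitem[Kal85]{Kal85}
K.~Kalorkoti.
A lower bound for the formula size of rational functions.
\emph{SIAM Journal on Computing}, 14, 1985.

\bibitem[Kop15]{Kop15}
S.~Kopparty.
List-decoding multiplicity codes.
\emph{Theory of Computing}, 11, 2015.

\bibitem[LL89]{LL89}
T.~Lehmkuhl and T.~Lickteig.
On the order of approximation in approximative triadic decompositions of tensors.
\emph{Theoretical Computer Science}, 66, 1989.

\bibitem[LMR13]{LMR13}
J.~M.~Landsberg, L.~Manivel, and N.~Ressayre.
Hypersurfaces with degenerate duals and the geometric complexity theory program.
\emph{Commentarii Mathematici Helvetici}, 88, 2013.

\bibitem[Lov79]{Lov79}
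L.~Lov\'asz.
On determinants, matchings, and random algorithms.
In \emph{Fundamentals of Computation Theory}, 1979.

\bibitem[LS09]{LS09}
S.~Lin and B.~Sturmfels.
Polynomial relations among principal minors of a $4\times4$-matrix.
\emph{Journal of Algebra}, 322, 2009.

\bibitem[MS01]{MS01}
K.~D.~Mulmuley and M.~Sohoni.
Geometric complexity theory I: An approach to the P vs.\ NP and related problems.
\emph{SIAM Journal on Computing}, 31, 2001.

\bibitem[Nis91]{Nis91}
N.~Nisan.
Lower bounds for non-commutative computation.
In \emph{STOC}, 1991.

\bibitem[Rot55]{Roth55}
K.~F.~Roth.
Rational approximations to algebraic numbers.
\emph{Mathematika}, 2, 1955.

\bibitem[Str73]{Str73}
V.~Strassen.
Vermeidung von Divisionen.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 264, 1973.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{sec:appendix}

\begin{proof}[Proof of Theorem~\ref{thm:extensions}]
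We show that a polynomial $g$ of any of the three kinds has individual degrees at most $k$ and satisfies
\begin{equation}\label{eq:summand}
\dim_T(g)\le4k^2|T|^2+1\qquad\text{for all }T\subseteq[n].
\end{equation}
For the first kind this follows from Lemma~\ref{lem:dimension}.

If $g$ is a nonzero Pfaffian of the second kind, then $g^2\in\Det_{2k}(n)$. So $g$ has individual degrees at most $k$. Moreover $\partial_j(g^2)=2g\,\partial_jg$, and multiplication by $2g$ is an injective $\C(x_\Tc)$-linear map on $\C(x_\Tc)[x_T]$. Hence $\dim_T(g)=\dim_T(g^2)$, and Lemma~\ref{lem:dimension} gives~\eqref{eq:summand}.

A branching program is an acyclic digraph with affine edge labels. It computes the sum, over all paths from its source to its sink, of the product of the labels. If $N$ is its weighted adjacency matrix, this sum is an entry of $(I-N)^{-1}$. Since $\det(I-N)=1$, that entry is a minor of $I-N$ up to sign. Each variable occurs in at most $k$ entries of the minor, so its coefficient matrix has rank at most $k$. Thus a polynomial of the third kind lies in $\Det_k(n)$.

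The definition gives $\dim_T(g+g')\le\dim_T(g)+\dim_T(g')$. Therefore a sum of $q$ such polynomials has $\dim_T\le q(4k^2|T|^2+1)$. By the last paragraph of the proof of Lemma~\ref{lem:dimension}, so does every limit of such sums. Choose $s$, depending only on $k$ and $q$, with $2^s>q(4k^2s^2+1)$, and apply Theorem~\ref{thm:criterion} with $r=q(4k^2s^2+1)$.
\end{proof}

\end{document}
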